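\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\rdown}[1]{\lfloor #1 \rfloor}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremIntro}{Theorem}
\renewcommand{\thetheoremIntro}{\Alph{theoremIntro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
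\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Quasi-$F$-splittings of klt threefolds]
{Quasi-$F$-splittings of klt threefolds via differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kawakami, Takamatsu, Tanaka, Witaszek,
Yobuko and Yoshikawa that klt threefold singularities are quasi-$F$-split in
large characteristic. We apply the Cartier operator directly on a plt blow-up.
This reduces the problem to a statement about differential forms on the
exceptional surface, and then to a count of degrees on a curve. The proof allows
boundaries with standard coefficients and does not need $\Q$-factoriality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Frobenius splittings govern klt surface singularities in characteristic $p>5$
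\cite{Har98a}, but there are klt threefold singularities which are not
$F$-split in every positive characteristic \cite{CTW18}. Yobuko \cite{Yob19}
introduced a weaker condition: a variety $X$ is \emph{quasi-$F$-split} if, for
some $n$, the restriction $W_n\cO_X\to\cO_X$ factors $W_n\cO_X$-linearly through
$F\colon W_n\cO_X\to F_*W_n\cO_X$. Kawakami, Takamatsu, Tanaka, Witaszek, Yobuko
and Yoshikawa proved that $\Q$-factorial klt threefold singularities satisfy it
when $p$ is large \cite[Theorem A and Theorem 6.19]{KTTWYY1}.

The purpose of this article is to give a simpler proof of their theorem. We
obtain it in the following form, without the $\Q$-factoriality hypothesis.

\begin{theoremIntro}[Subsection \ref{ss:proof}]\label{thm:A}
There is an integer $p_0$ with the following property. If $(X,\Delta)$ is an
affine three-dimensional klt pair with standard coefficients over a perfect
field $k$ of characteristic $p\geq p_0$, then $(X,\Delta)$ is quasi-$F$-split,
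and $X$ lifts to $W_2(k)$.
\end{theoremIntro}

As in \cite{KTTWYY1}, we start from a plt blow-up $Y\to X$ at a closed point,
whose exceptional divisor is a log del Pezzo pair $(E,B_E)$. Fix a small
$\epsilon>0$. If $(E,B_E)$ is $\epsilon$-klt, then it lies in a bounded family,
and known results show that the singularity is $F$-split for $p\gg0$. The
difficulty is in the remaining, unbounded case. We settle it for all $p>5$ by
the two results below.

\subsection{Criterion using the Cartier operator}
A nonzero rational differential form $\alpha$ on a pair $(S,\Delta)$ with
standard coefficients has an \emph{orbifold divisor} $\dv_\Delta(\alpha)$
(Definition \ref{def:div}). Along a component $\{t=0\}$ of coefficient
$1-\frac1m$, it treats $t^{1/m}\,dt/t$ as a generator if $p\nmid m$, and $dt/t$
as a generator if $p\mid m$. We call $\alpha$ a \emph{big form} if
$\dv_\Delta(\alpha)$ is big.

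\begin{theoremIntro}[Theorem \ref{thm:criterion}]\label{thm:B}
Let $(X,\Delta)$ be a three-dimensional klt pair with standard coefficients over
an algebraically closed field of characteristic $p>5$. If the exceptional pair
$(E,B_E)$ of a plt blow-up at $x\in X$ has no big forms, then $(X,\Delta)$ is
quasi-$F$-split near $x$.
\end{theoremIntro}

The obstruction to a quasi-$F$-splitting is a class in local cohomology with
supports in $E$. Away from finitely many points of $E$, the blow-up is toroidal,
and there the Cartier operator kills the obstruction. What is left is supported
at finitely many points, and it is harmless because $Y$ is locally $F$-split.

\subsection{Forms on log del Pezzo surfaces}
The hypothesis of Theorem \ref{thm:B} is a vanishing of Bogomolov--Sommese type.
It is easy to verify when the pair is very singular, since a divisor with small
log discrepancy provides a curve to which forms can be restricted.

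\begin{theoremIntro}[Theorem \ref{thm:nobig}]\label{thm:C}
There is an $\epsilon>0$ such that, over every algebraically closed field of
characteristic $p>5$, a log del Pezzo pair with standard coefficients which is
not $\epsilon$-klt has no big forms.
\end{theoremIntro}

\subsection{Relation to earlier work}
The proof in \cite{KTTWYY1} has three large components:
\begin{enumerate}
\item inversion of adjunction for quasi-$F$-splittings, built on pure
quasi-$F$-splittings and quasi-$F$-stable sections;
\item quasi-$F$-splitting of log del Pezzo pairs, proved by a case analysis
which uses elliptic covers and crepant pullbacks;
\item Kawamata--Viehweg vanishing on log del Pezzo surfaces and on the plt
blow-up, together with Cohen--Macaulayness of divisorial sheaves.
\end{enumerate}
The sequel \cite{KTTWYY2} keeps (1) and (3), and derives (2) from the
liftability theorem of \cite{ABL22}. In this way it reaches the optimal bound
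$p>41$, which we do not recover. Our proof uses none of (1)--(3). Its
substantial inputs are the threefold minimal model program, the classification
of plt surface germs, classical $F$-adjunction, and Alexeev's ACC and
boundedness theorems. All four are inputs of \cite{KTTWYY1} as well.

Several ideas are borrowed. Combining Serre's map with the Cartier operator and
Serre vanishing is the method of \cite[Theorem F]{KTTWYY1}, which is applied
there on log resolutions. The division into $\epsilon$-klt and
non-$\epsilon$-klt pairs, and the extraction of a curve in the second case, come
from \cite{CTW17}. The use of plt blow-ups together with $F$-adjunction follows
\cite{HW19}. Orbifold differentials go back to Campana \cite{Cam04}. Their
residues were used for Bogomolov--Sommese vanishing by Graf \cite{Gra15}; see
\cite{Gra21,Kaw22} for related results in positive characteristic. Kawakami and
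Sato \cite{KS25} use them to study the Cartier operator in codimension two, and
logarithmic forms are restricted to the exceptional divisor of a plt blow-up in
characteristic zero in \cite{XZG26}. Our contribution is to run the Cartier
argument on the singular threefold $Y$ itself, and to prove the one vanishing
that it requires without any liftability.

\medskip
\noindent\textbf{Overview.}
Section \ref{s:prelim} collects standard material. Section \ref{s:forms}
contains two local computations with differential forms. Theorem \ref{thm:B} is
proved in Section \ref{s:criterion}, and Theorems \ref{thm:C} and \ref{thm:A} in
Section \ref{s:dP}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
\begin{enumerate}
\item The ground field $k$ has characteristic $p>0$. It is perfect in
Subsections \ref{ss:qfs} and \ref{ss:proof}, and algebraically closed elsewhere.
\item For a $\Q$-divisor $D$, we write $D_G$ for its coefficient at a prime
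divisor $G$, and $\cO(D):=\cO(\rdown D)$. We write $D\sim D'$ if $D-D'$ is
principal.
\item A $\Q$-divisor $\Theta$ has \emph{standard coefficients} if
$\Theta_G=1-1/m_G$ with $m_G\in\Z_{>0}\cup\{\infty\}$ for every prime divisor
$G$. Thus $m_G=1$ for almost all $G$.
\item We follow \cite{Kol13} for singularities of pairs, and use the minimal
model program for surfaces \cite{Tan14} freely. A pair is
\emph{$\epsilon$-klt} if every divisor on or over it has log discrepancy greater
than $\epsilon$. A \emph{log del Pezzo pair} is a projective klt surface pair
$(S,\Delta)$ with $-(K_S+\Delta)$ ample.
\item In a pair written $(Y,E+B)$, the divisor $E$ is prime and not a component
of $B$. The different $B_E$ satisfies $(K_Y+E+B)|_E=K_E+B_E$.
\end{enumerate}

\subsection{Quasi-$F$-splittings}\label{ss:qfs}
We recall the definitions of \cite{Tan22,KTTWYY1}. Let $D$ be a $\Q$-divisor on
a normal variety $X$. The sheaf $W_n\cO_X(D)$ consists of the Witt vectors
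$(f_0,\dots,f_{n-1})$ of rational functions with $f_j\in\cO_X(p^jD)$. Let
$Q_n(D)$ be the pushout of
\[
\cO_X(D)\longleftarrow W_n\cO_X(D)\xrightarrow{\ F\ }F_*W_n\cO_X(pD).
\]
With $\cB_n(D)$ denoting the cokernel of $F$, we have an exact sequence
\begin{equation}\label{eq:Q}
0\to\cO_X(D)\xrightarrow{\Phi_{D,n}}Q_n(D)\to\cB_n(D)\to0.
\end{equation}
Since $FV=p$, the sheaf $Q_n(D)$ equals $F_*W_n\cO_X(pD)/p$ and is annihilated
by $VW_{n-1}\cO_X$. So \eqref{eq:Q} consists of coherent $\cO_X$-modules. A pair
$(X,\Delta)$ with $\rdown\Delta=0$ is \emph{quasi-$F$-split} if
$\Phi_{\Delta,n}$ splits for some $n$. In that case $X$ is quasi-$F$-split too.
We need three formal properties.
\begin{enumerate}
\item[(Q1)] If $\Phi_{D,n}$ splits, then so does $\Phi_{D,n+1}$, by composing
with $Q_{n+1}(D)\to Q_n(D)$. The map $\Phi_{D,1}$ is the Frobenius
$\cO_X(D)\to F_*\cO_X(pD)$.
\item[(Q2)] Whether $\Phi_{D,n}$ splits is unchanged by removing a closed set of
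codimension at least two, because $\cO_X(D)$ is reflexive. Hence it is unchanged
by adding a Weil divisor $L$ to $D$, which on the smooth locus tensors
\eqref{eq:Q} with $\cO_X(L)$.
\item[(Q3)] If $X$ is affine, then quasi-$F$-splitting of $(X,\Delta)$ can be
checked near each closed point of $X_{\bar k}$. Indeed, the images of
$\Hom(Q_n(\Delta),\cO_X)\to\cO_X(X)$ form an ascending chain of ideals, which
commutes with \'etale base change, and we ask whether it reaches the unit ideal.
\end{enumerate}

\subsection{Matlis duality}
Let $f\colon Y\to X$ be a projective morphism from a normal threefold to an
affine variety, and let $E=f^{-1}(x)$ for a closed point $x$. Local duality and
Grothendieck duality \cite{Har66} give, for every bounded complex $\cG$ with
coherent cohomology, a natural isomorphism
\begin{equation}\label{eq:dual}
H^j_E(Y,\cG)^\vee\cong\Ext^{-j}(\cG,\omega_Y^\bullet)\otimes\widehat\cO_{X,x},
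\end{equation}
where $\vee$ is the Matlis dual. The lowest cohomology sheaf of
$\omega_Y^\bullet$ is $\omega_Y$, in degree $-3$. So
$\Ext^{-3}(\cG,\omega^\bullet_Y)=\Hom(\cG,\omega_Y)$ when $\cG$ is a sheaf.

\subsection{Plt pairs in codimension two}

\begin{definition}
Let $(Y,E+B)$ be a pair with standard coefficients. A \emph{chart} is an open
subset of $Y$ with an \'etale map to an affine toric variety whose cone has two
rays, such that the toric divisors pull back to $E$ and a prime divisor $G$, the
intersection $\Gamma=E\cap G$ is irreducible, and $B=(1-1/m_G)G$ on this subset.
We allow $m_G=1$.
\end{definition}

On a chart, $M$ denotes the character lattice, $\chi^u$ the monomial of
$u\in M$, and $v_E,v_G$ the primitive generators of the rays. Let $r$ be the
index of $\Z v_E+\Z v_G$ in its saturation. Then
\begin{equation}\label{eq:toric}
\langle u,v_G\rangle=r\ord_\Gamma(\chi^u|_E)\quad(u\in v_E^\perp),
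\qquad G|_E=\tfrac1r\Gamma .
\end{equation}
Moreover $K_Y+E+G\sim0$, and this divisor restricts to $K_E+\Gamma$. Hence the
coefficient of $\Gamma$ in $B_E$ is standard, with $m_\Gamma=rm_G$.

The next lemma is the Hirzebruch--Jung description of cyclic singularities. We
include a proof, since $p$ may divide $r$ and the residue field may be
imperfect.

\begin{lemma}\label{lem:chart}
Let $(Y,E+B)$ be a plt pair, or a dlt surface pair, with standard coefficients.
Every point $\xi\in E$ of codimension two in $Y$ is the generic point of
$\Gamma$ for some chart.
\end{lemma}

\begin{proof}
If the pair is not plt at $\xi$, then it is simple normal crossing there and the
claim is clear. Otherwise, let $R=\cO_{Y,\xi}$ have residue field $\kappa$ and
minimal resolution $W$. By the classification of plt surface germs
\cite[3.35, 3.36 and 3.45]{Kol13}, $B$ has at most one component $G$ through
$\xi$. Moreover, the exceptional curves $C_1,\dots,C_\ell\cong\bP^1_\kappa$,
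with the strict transforms $C_0$ of $E$ and $C_{\ell+1}$ of $G$, form a simple
normal crossing chain with $\kappa$-rational nodes. The case $\ell=0$ is again
clear, so let $\ell>0$.

The singularity is rational, so nef line bundles on $W$ are globally generated
\cite[Theorem 12.1]{Lip69}. If $B$ misses $\xi$, we construct $C_{\ell+1}$ as
follows. By solving a unitriangular system, find an integral combination of
$C_0,\dots,C_{\ell-1}$ of degree one on $C_\ell$ and degree zero on the other
exceptional curves. Let $C_{\ell+1}$ be a member of its linear system which
avoids $C_{\ell-1}\cap C_\ell$.

Take a basis $v_0,v_1$ of $\Z^2$ and put $v_{i+1}=-(C_i^2)v_i-v_{i-1}$. These
vectors define the minimal resolution $\widetilde T$ of the affine toric surface
$T$ with rays $v_0,v_{\ell+1}$. For each character $u$, the divisor
$\sum_{i=0}^{\ell+1}\langle u,v_i\rangle C_i$ has degree zero on all exceptional
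curves, so it is principal. Choosing equations multiplicatively in $u$ gives a
morphism $W\to\widetilde T$ under which the $i$-th toric curve pulls back to
$C_i$.

Lift a separating transcendence basis of $\kappa/k$ to a tuple $z$ of units of
$R$, and let $\kappa\subset\widehat R$ be the coefficient field containing
$k(z)$. For $1\leq i\leq\ell$, the monomial of a generator of $v_i^\perp$ has
degree one on $C_i$. So $W_{\widehat R}\to\widetilde T_\kappa$ identifies the
reduced exceptional divisors. As one is the pullback of the other, it also
identifies their formal neighbourhoods. The theorem on formal functions gives
$\widehat R\cong\widehat\cO_{T_\kappa,0}$. Hence the map to
$T\times\mathbb G_m^{\dim Y-2}$ given by the monomials and $z$ is \'etale at
$\xi$.
\end{proof}

\subsection{Plt blow-ups and $F$-adjunction}
Let $(X,\Delta)$ be an affine three-dimensional klt pair with standard
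coefficients, let $x\in X$ be a closed point, and assume $p>5$. A \emph{plt
blow-up at $x$} is a projective birational morphism $f\colon Y\to X$, which is
an isomorphism over $X\setminus\{x\}$, such that $E=f^{-1}(x)$ is a prime
divisor, $-E$ is $\Q$-Cartier and ample, and $(Y,E+B)$ is plt for
$B=f_*^{-1}\Delta$. Then
\begin{equation}\label{eq:a}
K_Y+E+B=f^*(K_X+\Delta)+aE\qquad\text{with }a>0,
\end{equation}
so $-(K_Y+E+B)$ is ample. The construction is the usual one
(cf.\ \cite[Lemma 1]{Xu14}, \cite[Proposition 2.15]{GNT19}).

\begin{lemma}\label{lem:plt}
A plt blow-up at $x$ exists.
\end{lemma}

\begin{proof}
Choose a log resolution $h\colon W\to X$ with $\mathfrak m_x\cO_W=\cO_W(-Z)$ and
an effective $\Q$-divisor $A$ with $-A$ ample, such that
$Z+A+h_*^{-1}\Delta+\Exc(h)$ has simple normal crossing support. Write
$K_W+\Delta_W=h^*(K_X+\Delta)$. Scale $A$ so that all coefficients of
$\Delta_W+A$ are less than one, and choose $t>0$ so that the largest coefficient
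of $\Delta_W+A+tZ$ is one. After perturbing $A$, it is attained at a single
component $E$, which lies in $Z$. By Bertini's theorem, take a general effective
$H_W\sim_\Q-(A+tZ)$ with small coefficients. Then $A+tZ+H_W=h^*H$ for some
$H\geq0$, and $(X,\Delta+H)$ is lc with $E$ as its only lc place.

For $0<\delta\ll1$, put $\Theta=h_*^{-1}(\Delta+H)+(1-\delta)\Exc(h)$. The pair
$(W,\Theta)$ is klt, and
\[
K_W+\Theta\sim_{\Q,X}\textstyle\sum b_iE_i-\delta E,\qquad b_i>0,
\]
where the $E_i$ are the other exceptional divisors. Its log canonical model $Y$
over $X$ exists, by the relative minimal model program and the base point free
theorem for klt threefolds \cite[Theorems 2.13 and 2.9]{GNT19}. The sections of
$m(\sum b_iE_i-\delta E)$ are the regular functions on $X$ of order at least
$m\delta$ along $E$. Thus each $E_i$ is a fixed component, and is contracted on
$Y$. The divisor $E$ is not contracted, because $1$ is not a section. So $-E$ is
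ample on $Y$, and $E$ contains every curve contracted by $Y\to X$. Finally,
$(Y,E+B)$ is plt, as its boundary is at most that of the crepant pullback of
$(X,\Delta+H)$.
\end{proof}

\begin{theorem}[$F$-adjunction]\label{thm:Fadj}
For a plt blow-up as above, $E$ is normal and $(E,B_E)$ is a log del Pezzo pair
with standard coefficients. The map
\[
\cO_Y\to F_*\cO_Y\big((p-1)E+\rdown{pB}\big)
\]
splits near every point of $E$. If $(E,B_E)$ is globally $F$-regular, then it
splits over a neighbourhood of $x$.
\end{theorem}

\begin{proof}
By adjunction, the normalisation of $E$ carries a klt pair with standard
coefficients, which is strongly $F$-regular as $p>5$ \cite{Har98a},
\cite[Theorem 3.1]{HX15}. So $E$ is normal and $(Y,E+B)$ is purely $F$-regular
near $E$ \cite[Theorem A]{Das15}. If $(E,B_E)$ is globally $F$-regular, then
$(Y,E+B)$ is purely globally $F$-regular over a neighbourhood of $x$
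\cite[Lemma 2.10]{HW19}. In both cases, on the open set in question,
$\cO_Y\to F^e_*\cO_Y(L)$ splits for $e\gg0$ and
$L=\rdown{(p^e-1)(E+B)}+\lceil B\rceil$. This suffices, because
$L\geq p^{e-1}((p-1)E+\rdown{pB})$.
\end{proof}

\section{Foundations of orbifold differential forms}\label{s:forms}

\subsection{Definition of the orbifold divisor}
Let $\Theta$ have standard coefficients on a normal variety $Y$. For a prime
divisor $G$, put
\[
w_G:=\begin{cases}1/m_G&\text{if $m_G$ is finite and prime to $p$,}\\
0&\text{otherwise,}\end{cases}
\qquad\qquad\Theta^+:=\sum_G(1-w_G)G.
\]
At the generic point of $G$ we have the residue sequence
\[
0\to\Omega^i_G\to\Omega^i_Y(\log G)|_G\to\Omega^{i-1}_G\to0 .
\]
For a rational $i$-form $\alpha$, let $\ord_G\alpha$ be its order along $G$ as a
section of $\Omega^i_Y(\log G)$. If $\ord_G\alpha=0$, the \emph{leading form}
$\bar\alpha$ is the residue of $\alpha$ when this is nonzero, and the class of
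$\alpha$ in $\Omega^i_G$ otherwise. It is a nonzero rational form on $G$.

\begin{definition}\label{def:div}
Let $\alpha\neq0$, let $t$ be a uniformiser at $G$, and put $\nu=\ord_G\alpha$.
The coefficient of $\dv_\Theta(\alpha)$ at $G$ is $\nu-w_G$ if $t^{-\nu}\alpha$
has nonzero residue, and $\nu$ otherwise. For a $\Q$-divisor $D$, we denote by
$\Omega^i(D)$ the sheaf of rational $i$-forms with
$\dv_\Theta(\alpha)+D\geq0$, together with $0$.
\end{definition}

When $m_G=1$, this coefficient is the usual order of vanishing. So $\Omega^i(D)$
is a reflexive coherent sheaf, and $\Omega^0(D)=\cO_Y(D)$. We have
$\dv_\Theta(g\alpha)=\dv(g)+\dv_\Theta(\alpha)$, and
$\dv_\Theta(\alpha)\sim K_Y+\Theta^+$ for forms of top degree. Raising a
coefficient of $\Theta$ to one can only increase $\dv_\Theta(\alpha)$. The
construction commutes with birational pushforward.

On a chart, with $\Theta=E+B$, we identify $u\in M_k:=M\otimes k$ with
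$d\log\chi^u$. A basis of $\bigwedge^iM_k$ is a frame of
$\Omega^i_Y(\log(E+G))$ in codimension one, and the \emph{coefficients} of a
form are taken in this frame. The contractions $\iota_E,\iota_G$ with $v_E,v_G$
induce the residues. Hence
\begin{equation}\label{eq:min}
\dv_\Theta(\alpha)_G=\min\{\ord_G\alpha,\ \ord_G(\iota_G\alpha)-w_G\}.
\end{equation}

\subsection{Restriction}

\begin{lemma}\label{lem:leading}
Let $(Y,E+B)$ be as in Lemma \ref{lem:chart}, with $E$ normal. Let $\Gamma$ be a
prime divisor of $E$, and let $D$ be a $\Q$-Cartier $\Q$-divisor with $D_E=0$.
If $\alpha$ is a section of $\Omega^i(D)$ near the generic point of $\Gamma$ and
$\ord_E\alpha=0$, then
\[
\big(\dv_{B_E}(\bar\alpha)+D|_E\big)_\Gamma\geq0 .
\]
\end{lemma}

\begin{proof}
Work on a chart, and put $\delta=(D|_E)_\Gamma$. By \eqref{eq:min}, the
coefficients of $\alpha$ lie in $\cO_Y(D)$, and those of $\iota_G\alpha$ lie in
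$\cO_Y(D-w_GG)$. The form $\bar\alpha$ is obtained by restricting to $E$ the
coefficients of $\iota_E\alpha$ or of $\alpha$. It lies in
$k(E)\otimes\bigwedge^\bullet v_E^\perp$, and $v_E^\perp$ gives a frame of
$\Omega^1_E(\log\Gamma)$. Since $\iota_E$ and $\iota_G$ anticommute and
$G|_E=\frac1r\Gamma$, we get
\[
\ord_\Gamma\bar\alpha\geq-\delta,\qquad
\ord_\Gamma(\iota_G\bar\alpha)\geq-\delta+w_G/r .
\]
Recall that $m_\Gamma=rm_G$. If $p\mid r$, then $w_\Gamma=0$ and the first
inequality is the claim. If $p\nmid r$, then $w_\Gamma=w_G/r$, and
$r^{-1}\iota_G$ induces the residue along $\Gamma$ by \eqref{eq:toric}. The two
inequalities together then give the claim.
\end{proof}

\subsection{Cartier operator}
The following lemma is a toric version of Hara's Cartier isomorphism for
$\Q$-divisors \cite{Har98b}; the computation is that of \cite{Bli01}.

\begin{lemma}\label{lem:cartier}
On a chart with $m_G<\infty$, let $D\sim aE+bG$ with $a\in\Q$ and $m_Gb\in\Z$.
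Then $\Omega^\bullet(pD)$ is stable under $d$, and the Cartier operator induces
isomorphisms $\mathcal H^i(\Omega^\bullet(pD))\cong\Omega^i(D)$.
\end{lemma}

\begin{proof}
Multiplication by a $p$-th power commutes with $d$, so we may assume
$D=aE+bG$. The statement is compatible with \'etale pullback, so we may work on
the toric variety. There
\[
\Omega^i(D)=\bigoplus_u\chi^u\textstyle\bigwedge^iV_u(D),
\]
where $u\in M$ satisfies $\langle u,v_E\rangle+a\geq0$ and
$\langle u,v_G\rangle+b\geq0$. By \eqref{eq:min}, $V_u(D)=v_G^\perp\otimes k$ if
$p\nmid m_G$ and $\langle u,v_G\rangle+b=0$, and $V_u(D)=M_k$ otherwise.

If $V_u(pD)\neq M_k$, then $pb\in\Z$ and $p\nmid m_G$. So $b\in\Z$, and
$\langle u,v_G\rangle=-pb$ is divisible by $p$. Thus the image of $u$ in $M_k$
always lies in $V_u(pD)$. The part of $\Omega^\bullet(pD)$ of degree $u$ is
therefore the Koszul complex $(\bigwedge^\bullet V_u(pD),\,u\wedge-)$. It is
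exact unless $u=pu'$ with $u'\in M$. In that case its differential vanishes and
$V_u(pD)=V_{u'}(D)$. The Cartier operator sends $\chi^{pu'}\omega$ to
$\chi^{u'}\omega$ for $\omega\in\bigwedge^iM$, which proves the lemma.
\end{proof}

\section{Criterion for quasi-$F$-splitting}\label{s:criterion}

\begin{setting}\label{setting}
Let $p>5$, and let $(X,\Delta)$ be an affine three-dimensional klt pair with
standard coefficients. Let $f\colon Y\to X$ be a plt blow-up at $x$. With $a$ as
in \eqref{eq:a}, fix a rational number $c\in[0,1)$ with $c>1-a$, and put
\[
D:=K_Y+B+cE=f^*(K_X+\Delta)+(a-1+c)E .
\]
Then $-D$ is ample and $\cO_Y(D)=\omega_Y$. The sheaves $\Omega^i(-)$ are formed
with respect to $E+B$, and $\cB_n:=\cB_n(D)$.
\end{setting}

Since $\rdown{p(B+cE)}\leq(p-1)E+\rdown{pB}$, Theorem \ref{thm:Fadj}, (Q1) and
(Q2) show that
\begin{equation}\label{eq:locsplit}
\Phi_{D,n}\text{ splits near every point of }E,\text{ for every }n\geq1.
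\end{equation}

\begin{theorem}\label{thm:criterion}
In Setting \ref{setting}, suppose that $(E,B_E)$ has no big forms. Then
$(X,\Delta)$ is quasi-$F$-split near $x$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:chart}, there is an open set $U\subseteq Y$, covered by
charts, such that $E\setminus U$ is finite. Steps 1 and 2 remain valid if
finitely many closed points are removed from $U$. We write $H^j_E(U,-)$ for
cohomology with supports in $E\cap U$. It depends only on the underlying abelian
sheaf, so we omit Frobenius pushforwards.

\medskip\noindent
\textbf{Step 1.} \emph{$H^1_E(U,\Omega^i(p^nD))=0$ for all $i,n\geq0$.}
\smallskip

The sheaf $\cF=\Omega^i(p^nD)$ is torsion-free. So the group equals
$H^0(U,\cF(*E)/\cF)$, where $\cF(*E)$ allows arbitrary poles along $E$. Suppose
it has a nonzero element. Its local representatives $\alpha$, near the points of
$E\cap U$, differ by sections of $\cF$. Hence they all have the same order $\nu$
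along $E$, and $t:=-\nu-p^nD_E$ is positive.

Choose a rational function $g$ with $\ord_Eg=\nu$, and put
$D'=p^nD+tE+\dv(g)$. Then $D'_E=0$. The forms $g^{-1}\alpha$ are local sections
of $\Omega^i(D')$ with a common leading form $\beta\neq0$ on $E$. As $U$ contains
the generic point of every curve in $E$, Lemma \ref{lem:leading} gives
$\dv_{B_E}(\beta)\geq-D'|_E$. The right-hand side is ample, because $-D$ and
$-E$ are. So $\beta$ is a big form, a contradiction.

\medskip\noindent
\textbf{Step 2.} \emph{There is an inclusion $\cB_n\subseteq\Omega^1(p^nD)$ on
$Y$, and the induced map $H^2_E(U,\cB_n)\to H^2_E(U,\Omega^1(p^nD))$ is
injective.}
\smallskip

For $K=k(Y)$, Serre's map
\[
s_n\colon W_n(K)\to\Omega^1_K,\qquad
(f_0,\dots,f_{n-1})\mapsto\sum_jf_j^{\,p^{n-1-j}-1}df_j
\]
is additive with kernel $FW_n(K)$ \cite[\S7, Lemme 2]{Ser58}. So it identifies
$\cB_n$ with $s_n(W_n\cO_Y(pD))$. Let $0\neq f_j\in\cO_Y(p^{j+1}D)$. Along a
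prime divisor $G$, the term $f_j^{\,p^{n-1-j}}d\log f_j$ has order at least
$-p^nD_G$, which is all that is required if $w_G=0$. If $w_G\neq0$, then
$D_G\in w_G\Z$. Either the order is at least $-p^nD_G+w_G$, or
$\ord_Gf_j=-p^{j+1}D_G$. In the second case the integer $\ord_Gf_j$ is divisible
by $p$, so $d\log f_j$ has no residue. This proves the inclusion.

Put $\cC_n=\Omega^1(p^nD)/\cB_n$, with $\cB_0=0$. It suffices to prove that
$H^1_E(U,\cC_n)=0$. For $n=0$ this is Step 1, and we proceed by induction. On a
chart, $D\sim(c-1)E-\frac1{m_G}G$, so Lemma \ref{lem:cartier} applies to
$p^{n-1}D$. Thus, on $U$, the Cartier operator maps the closed forms in
$\Omega^1(p^nD)$ onto $\Omega^1(p^{n-1}D)$, with kernel
$d\cO_Y(p^nD)\subseteq\cB_n$. It sends the closed form
$s_n(f_0,\dots,f_{n-1})$ to $s_{n-1}(f_0,\dots,f_{n-2})$, and so it maps $\cB_n$
onto $\cB_{n-1}$. We get an exact sequence on $U$
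\[
0\to\cC_{n-1}\to\cC_n\xrightarrow{\ d\ }d\Omega^1(p^nD)\to0 .
\]
By Lemma \ref{lem:cartier} again, $\Omega^2(p^nD)/d\Omega^1(p^nD)$ is an
extension of a subsheaf of $\Omega^3(p^nD)$ by $\Omega^2(p^{n-1}D)$. So it has
no nonzero sections supported in $E$. Therefore $H^1_E(U,d\Omega^1(p^nD))$
embeds in $H^1_E(U,\Omega^2(p^nD))$, which is zero by Step 1. This completes the
induction.

\medskip\noindent
\textbf{Step 3.} \emph{For $n\gg0$, after removing finitely many points from
$U$, the restriction $H^2_E(Y,\Omega^1(p^nD))\to H^2_E(U,\Omega^1(p^nD))$ is
zero.}
\smallskip

Put $\cF=\Omega^1(p^nD)$ and $\cF^\dagger=\cHom(\cF,\omega_Y)$. If $lD$ is
Cartier, then $\Omega^1((j+l)D)=\Omega^1(jD)\otimes\cO_Y(lD)$. So Serre
vanishing, applied to finitely many sheaves, gives $H^1(Y,\cF^\dagger)=0$ for
$n\gg0$. Fix such an $n$. Dualising the truncation map
$\cF^\dagger[3]\to R\cHom(\cF,\omega_Y^\bullet)$ gives
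\[
\cF\to\cG:=R\cHom(\cF^\dagger[3],\omega_Y^\bullet).
\]
This is an isomorphism where $\cF$ is Cohen--Macaulay. For a reflexive sheaf on
a normal threefold, that excludes only finitely many points, which we remove
from $U$. The restriction map then factors through $H^2_E(Y,\cG)$. By
\eqref{eq:dual}, this group is dual to
$H^1(Y,\cF^\dagger)\otimes\widehat\cO_{X,x}=0$.

\medskip\noindent
\textbf{Step 4.} \emph{Conclusion.}
\smallskip

By Steps 2 and 3, $H^2_E(Y,\cB_n)\to H^2_E(U,\cB_n)$ is zero. Hence
$H^2_P(Y,\cB_n)\to H^2_E(Y,\cB_n)$ is surjective for the finite set
$P=E\setminus U$. The connecting map $H^2_P(Y,\cB_n)\to H^3_P(Y,\omega_Y)$ of
\eqref{eq:Q} vanishes by \eqref{eq:locsplit}. By naturality, so does the
connecting map $H^2_E(Y,\cB_n)\to H^3_E(Y,\omega_Y)$. Thus
\[
H^3_E(Y,\omega_Y)\to H^3_E(Y,Q_n(D))
\]
is injective. By \eqref{eq:dual},
$\Hom(Q_n(D),\omega_Y)\to\Hom(\omega_Y,\omega_Y)=\cO_X(X)$ is surjective at $x$.
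So $\Phi_{D,n}$ splits after shrinking $X$ around $x$. On
$Y\setminus E=X\setminus\{x\}$ we have $D=K_X+\Delta$, and (Q2) shows that
$\Phi_{\Delta,n}$ splits.
\end{proof}

\section{Log del Pezzo surfaces}\label{s:dP}

We use two known results on surfaces. Their constants do not depend on the
ground field.

\begin{theorem}[ACC]\label{thm:acc}
There is an $\epsilon\in(0,1)$ with the following property. Let $(S,cC+B)$ be an
lc pair on a projective klt surface, where $B$ has standard coefficients, $C$ is
a prime divisor not in $B$, and $1-\epsilon\leq c<1$. Then:
\begin{enumerate}
\item $(S,C+B)$ is lc;
\item if $S\to T$ is a contraction with $\dim T\leq1$ and $C$ dominates $T$, then
$K_S+cC+B$ is not numerically trivial over $T$.
\end{enumerate}
\end{theorem}

These are special cases of Alexeev's ACC for log canonical thresholds and for
numerically trivial pairs, which prevent the offending values of $c$ from
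accumulating at $1$. See \cite[Theorems 1.1 and 5.3]{Ale93} and
\cite[Lemma 2.3]{CTW17}.

\begin{theorem}[Boundedness]\label{thm:bounded}
For each $\epsilon>0$ there is an integer $p(\epsilon)$ such that every
$\epsilon$-klt log del Pezzo pair with standard coefficients in characteristic
$p\geq p(\epsilon)$ is globally $F$-regular.
\end{theorem}

See \cite[Lemma 3.1 and Remark 3.3]{CTW17}. The coefficients lie in a finite
set, the pairs form a bounded family over $\Z$ (cf.\ \cite{Ale94}), and one
spreads out \cite[Theorem 1.2]{SS10} from characteristic zero.

\subsection{Forms on log del Pezzo surfaces}

\begin{lemma}\label{lem:curve}
Let $p>5$, and let $(S,\Theta)$ be a projective $\Q$-factorial lc surface pair
with standard coefficients. Let $C$ be a component of $\rdown\Theta$ with
$(K_S+\Theta)\cdot C\leq0$. Then $\dv_\Theta(\alpha)\cdot C\leq0$ for every
nonzero rational form $\alpha$.
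\end{lemma}

\begin{proof}
Take a dlt blow-up $\pi\colon(S',\Theta')\to(S,\Theta)$. Every component $C'$ of
$\pi^*C$ lies in $\rdown{\Theta'}$ and satisfies
$(K_{S'}+\Theta')\cdot C'\leq0$. By the projection formula,
$\dv_\Theta(\alpha)\cdot C=\dv_{\Theta'}(\alpha)\cdot\pi^*C$. So we may assume
that $(S,\Theta)$ is dlt. Then $C$ is smooth. Write
$(K_S+\Theta)|_C=K_C+B_C$.

Multiplying $\alpha$ by a rational function, we may assume $\ord_C\alpha=0$.
Lemma \ref{lem:leading} with $D=-\dv_\Theta(\alpha)$ gives
\[
\dv_\Theta(\alpha)\cdot C\leq\deg\dv_{B_C}(\bar\alpha).
\]
The right-hand side is $0$ if $\bar\alpha$ is a function, and $\deg(K_C+B_C^+)$
if it is a one-form. We know that $\deg(K_C+B_C)\leq0$, so we may assume
$B_C^+\neq B_C$. Then $C\cong\bP^1$, and one coefficient of $B_C$ is at least
$1-\frac1p\geq\frac67$. The others sum to at most $\frac87<\frac12+\frac23$. So
either there is at most one other, or there are two and both equal $\frac12$. In
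both cases $\deg B_C^+\leq2$.
\end{proof}

\begin{theorem}\label{thm:nobig}
Let $p>5$ and let $\epsilon$ be as in Theorem \ref{thm:acc}. A log del Pezzo
pair $(S,\Delta)$ with standard coefficients which is not $\epsilon$-klt has no
big forms.
\end{theorem}

\begin{proof}
Suppose that $\dv_\Delta(\alpha)$ is big. Let $C$ be a divisor on or over $S$
with log discrepancy $1-b\leq\epsilon$. We first find a birational model $Z$ of
$S$ containing $C$ such that
\begin{itemize}
\item[$(\star)$] $(Z,cC+B)$ is log del Pezzo for some $c\in[1-\epsilon,1)$ and
some $B$ with standard coefficients not containing $C$, and
$N:=\dv_{C+B}(\alpha)$ is big.
\end{itemize}
If $C$ lies on $S$, take $Z=S$ and $cC+B=\Delta$. Otherwise, let
$\pi\colon Z\to S$ extract only $C$, so that $K_Z+bC+B=\pi^*(K_S+\Delta)$, and
take $c$ slightly larger than $b$. The pair $(Z,C+B)$ is lc by
Theorem \ref{thm:acc}(1), and $(K_Z+C+B)\cdot C=(1-b)C^2<0$. Write
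$N=\pi^*\dv_\Delta(\alpha)+sC$. Lemma \ref{lem:curve} gives $sC^2\leq0$. So
$s\geq0$, and $N$ is big.

Now run a $(-C)$-MMP, which is possible on a log del Pezzo surface. Each
birational step contracts a curve of negative self-intersection which meets $C$
positively. So it does not contract $C$, and it preserves $(\star)$. As $-C$ is
never nef, we may assume that $Z\to T$ is a Mori fibre space on which $C$ is
relatively ample. The pair $(Z,C+B)$ is lc by Theorem \ref{thm:acc}(1).
Moreover, $-(K_Z+C+B)$ is nef over $T$. Otherwise $K_Z+tC+B$ would be
numerically trivial over $T$ for some $t\in(c,1)$, contrary to
Theorem \ref{thm:acc}(2).

If $T$ is a point, then $C$ is ample, and $N\cdot C\leq0$ by
Lemma \ref{lem:curve}. This contradicts the bigness of $N$.

If $T$ is a curve, let $L\cong\bP^1$ be a general fibre. Since
$(C+B)\cdot L\leq2$, each horizontal component of $C+B$ has degree at most
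$4<p$ over $T$, and so meets $L$ transversally. Thus $(Z,L+C+B)$ is lc, and
Lemma \ref{lem:curve} applies to $L$. As $\dv_{L+C+B}(\alpha)-N$ is a multiple
of $L$, we get $N\cdot L\leq0$. This again contradicts the bigness of $N$.
\end{proof}

\begin{remark}
The hypothesis on $\epsilon$ cannot be dropped. For $p=41$, take four general
lines in $\bP^2$ with coefficients $\frac12,\frac23,\frac67,\frac{40}{41}$. Then
$K_{\bP^2}+\Delta^+$ has degree $\frac1{42}$, so every nonzero two-form is big.
This is the pair shown not to be quasi-$F$-split in \cite{KTTWYY2}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:A}}\label{ss:proof}
Take $\epsilon$ from Theorem \ref{thm:acc}, and put
$p_0=\max\{7,p(\epsilon)\}$. By (Q3), we may assume that $k$ is algebraically
closed and work near a closed point $x\in X$. Choose a plt blow-up at $x$
(Lemma \ref{lem:plt}), so that we are in Setting \ref{setting}.

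If $(E,B_E)$ is $\epsilon$-klt, then it is globally $F$-regular by
Theorem \ref{thm:bounded}. Restricting the splitting of Theorem \ref{thm:Fadj}
to $X\setminus\{x\}$ and using (Q2), we see that $\Phi_{\Delta,1}$ splits near
$x$. If $(E,B_E)$ is not $\epsilon$-klt, then it has no big forms by
Theorem \ref{thm:nobig}, and $(X,\Delta)$ is quasi-$F$-split near $x$ by
Theorem \ref{thm:criterion}.

Finally, a quasi-$F$-split scheme over a perfect field $k$ has a flat lifting to
$W_2(k)$ \cite[Corollary A.1.2]{AZ21}. \qed

\end{document}
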